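\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A construction of the shadow martingale\\ for arbitrary marginals and arbitrary lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
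\maketitle

\begin{abstract}
The left-curtain coupling is a martingale transport between two laws in convex order. Hobson and Norgilas (A construction of the left-curtain coupling, arXiv:2102.10549) showed how to read it off from the convex hull of a difference of potentials. Its counterpart for a whole family of marginals, and for a general lift of the initial law, is the shadow martingale of Br\"uckerhoff, Huesmann and Juillet (Electronic Journal of Probability, 27, no.~127, 2022). They proved that it exists, proved that it is unique when the lift satisfies a convexity condition, and left open whether this condition is needed.

In this article we construct the shadow martingale from convex hulls, and prove that it is unique, with no assumption on the marginals, the lift or the totally ordered set of times. Its transition kernels are the derivatives of an iterated convex hull. The same formula gives shadow supermartingales. In the martingale case we also build the process pathwise, from a limit of Brownian hitting times. Finally, we show that a generic continuous peacock is fitted by exactly one martingale, and deduce that the known descriptions by closed barriers do not extend to continuous time.
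\end{abstract}

\section{Introduction}

Two laws $\mu_0,\mu_1$ on $\R$ are the marginals of a martingale exactly when they are in convex order (Strassen \cite{Strassen}). Martingale optimal transport selects one such martingale by minimising a cost. The best studied optimiser is the left-curtain coupling of Beiglb\"ock and Juillet \cite{BJ16}, which sends each left tail of $\mu_0$ to its \emph{shadow}, the most concentrated part of $\mu_1$ that a martingale can reach from it. Henry-Labord\`ere and Touzi \cite{HLT} computed this coupling under regularity assumptions. Hobson and Norgilas \cite{HN} removed the assumptions. They attach a uniform label $U$ to the starting point by setting $X_0=G(U)$, with $G$ a quantile function of $\mu_0$, and they identify the two possible values of $X_1$ as points at which an explicit function touches its convex hull.

The label can be attached in other ways. A joint law for $(U,X_0)$ is called a \emph{lift}, and Beiglb\"ock and Juillet \cite{BJ21} proved that each lift determines a unique shadow coupling. Given $U$, this coupling is obtained by running a Brownian motion until it hits a closed set. One-period supermartingale versions are due to Nutz and Stebegg \cite{NS} and Bayraktar et al.\ \cite{BDN1,BDN2}.

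There may also be many marginals. A family $(\mu_t)$ which increases in convex order is called a \emph{peacock} (see Hirsch et al.\ \cite{HPRY}), and by Kellerer's theorem \cite{Kel72} some martingale fits it. One way to look for such a martingale is to compose left-curtain couplings and pass to a limit, see Henry-Labord\`ere et al.\ \cite{HLTT} and Juillet \cite{Ju18}. Another is to keep the label fixed, and to ask that the mass with labels below $u$ be as concentrated as possible, at all times and for all $u$. For finitely many marginals this was done by Nutz et al.\ \cite{NST}; see also \cite{BCH,BH} for the associated Skorokhod embeddings. The most general result we know of is due to Br\"uckerhoff et al.\ \cite{BHJ}, who call the resulting process a \emph{shadow martingale}. They prove existence for every peacock and every lift. With infinitely many marginals they prove uniqueness under a convexity condition on the lift, and they leave the general case open \cite[Remark 1.7]{BHJ}. Their existence argument goes through Kellerer's theorem.

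The goal of this paper is \emph{to construct the shadow martingale directly from convex hulls, and to prove that it is unique, for all marginals and all lifts}. The construction is short enough to state here. Write $P_\eta(k)=\int(k-x)^+\eta(dx)$ for the potential of a measure $\eta$, and $f^c$ for the convex hull of a function $f$. For times $s<t$ let
\begin{equation}\label{eq:H}
\sH_{s,t}f=\inf_{s=t_0<t_1<\dots<t_n=t}f_n,\qquad\text{where } f_0=f,\quad f_i=\big(f_{i-1}+P_{\mu_{t_i}}-P_{\mu_{t_{i-1}}}\big)^c,
\end{equation}
and let $\sH_{s,s}f=f$. Let $\eta^u_0$ be the part of $\mu_0$ with labels at most $u$, and put $\sE^u_t=\sH_{0,t}(P_{\mu_0}-P_{\eta^u_0})$. Our main result (Theorem~\ref{thm:main}) is that there is exactly one shadow martingale, that it is a Markov process given $U$, and that its transitions are
\begin{equation}\label{eq:formula}
\E\big[(k-X_t)^+\,\big|\,U=u,\ X_s=x\big]=\lim_{\epsilon\downarrow0}\frac{\sE^u_t(k)-\sH_{s,t}\big(\sE^u_s-\epsilon P_{\delta_x}\big)(k)}{\epsilon}.
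\end{equation}
This answers the question of \cite{BHJ}. The theorem holds equally for marginals in convex-decreasing order, when $X$ is a supermartingale; we know of no earlier result of this kind beyond one period. For two marginals and the quantile lift, \eqref{eq:formula} gives back the construction of \cite{HN}, and shows in addition that the choice of contact points made there is immaterial (Corollary~\ref{cor:HN}).

The proof rests on the potential formula for the shadow from Beiglb\"ock et al.\ \cite{BHN}, and on an idea of Beiglb\"ock and Juillet \cite[Proposition 2.7 and Lemma 2.8]{BJ21}: the derivative of a shadow is a shadow in a very large multiple of the unused mass. In one period they identify this derivative by means of the support of the unused mass. We do not use supports. We show instead that the shadow operator is superadditive for a fixed target, and subadditive when targets are added, so that its derivative is \emph{linear}. The derivative is therefore a family of Markov kernels. These kernels bound from below the conditional potentials of every competitor, which gives uniqueness.

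We prove two further results for peacocks. First, the shadow martingale can be written as $X_t=B_{\tau_t}$ for a Brownian motion $B$, where $\tau_t$ is the limit in probability of explicit iterated hitting times (Theorem~\ref{thm:BM}). Second, one might hope that $\tau_t$ is itself obtained by hitting closed sets attached to each label and each time, as it is for finitely many marginals. This is false. A generic continuous peacock, in the sense of Baire, has marginals of full support and is fitted by exactly one martingale (Theorem~\ref{thm:generic}), and for such a peacock closed sets carry no information.

Section~\ref{sec:prelim} collects facts about potentials and convex hulls, and Section~\ref{sec:shadow} treats the obstructed shadow. We construct the kernels in Section~\ref{sec:construction} and prove the main theorem in Section~\ref{sec:main}. Section~\ref{sec:functions} recovers the lower and upper functions of discrete time, Section~\ref{sec:BM} gives the Brownian construction, and Section~\ref{sec:generic} deals with generic peacocks. A few routine proofs are in the appendix.

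\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and convex order}

Let $\sM$ be the set of finite measures on $\R$ with finite first moment, and write $\bar\eta=\int x\,\eta(dx)$. We write $\sL(X;\Gamma)$ for the measure $\Prob(\{X\in\cdot\}\cap\Gamma)$, and $\|\cdot\|$ for the supremum norm on $\R$. For $y\le x\le z$ let $\chi_{y,x,z}$ be the probability measure on $\{y,z\}$ with mean $x$.

We use the following standard facts, see \cite[Section 2.1]{BHN} and \cite[Section 2.2]{BDN2}. For $\eta\in\sM$ the potential $P_\eta$ is convex, $P_\eta''=\eta$, $P_\eta(-\infty)=0$, and $P_\eta(k)-\eta(\R)k\to-\bar\eta$ as $k\to\infty$. Every convex function with this behaviour at infinity is a potential. We have $\eta\le\chi$ if and only if $P_\chi-P_\eta$ is convex. For measures of equal mass, $P_\eta\le P_\chi$ is the convex-decreasing order. It implies $\bar\eta\ge\bar\chi$, and if $\bar\eta=\bar\chi$ it is the convex order $\le_{cx}$.

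It is convenient to allow additive constants. For $m\ge0$ let $\sC_m$ be the set of convex functions $g$ such that $g(k)-mk^+$ is bounded, and let $\sC=\bigcup_m\sC_m$. The elements of $\sC_m$ are exactly the functions $P_\eta+c$ with $\eta\in\sM$, $\eta(\R)=m$ and $c\in\R$. Here $\eta=g''$ and $c=\inf g$. We call $m$ the mass of $g$. For $g\in\sC_m$ the function $g(k)-mk^+$ extends continuously to $[-\infty,\infty]$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:dini}
A decreasing net in $\sC_m$ which is bounded below by an element of $\sC_m$ converges uniformly, and its limit lies in $\sC_m$.
\end{lem}

Throughout, $\T$ is a totally ordered set with least element $0$.

\begin{defn}
A \emph{flow} of mass $M$ is a family $\rho=(\rho_t)_{t\in\T}$ in $\sM$ with $\rho_t(\R)=M$ for all $t$ and $P_{\rho_s}\le P_{\rho_t}$ for $s\le t$. A \emph{peacock} is a flow of mass one with constant mean.
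\end{defn}

Sums, multiples and the order $\le$ of flows are defined time by time.

\subsection{Convex hull}

The convex hull $f^c$ is the largest convex minorant of $f$. Since $f\mapsto f^c$ preserves order and commutes with the addition of constants, it is a contraction for $\|\cdot\|$.

\begin{lem}[Beiglb\"ock et al.\ {\cite[Section 2.2]{BHN}}]\label{lem:hull}
Let $f:\R\to\R$ be continuous and $g:\R\to\R$ convex, and suppose that the hulls below are finite.
\begin{enumerate}
\item[(i)] $f^c$ is affine on every interval on which $f^c<f$.
\item[(ii)] $(f-g)^c=(f^c-g)^c$.
\item[(iii)] If $f$ is convex, then so is $f-(f-g)^c$.
\end{enumerate}
\end{lem}

For $\nu\in\sM$ of mass $M$, and $g\in\sC_m$ with $m\le M$, set
\[
A^\nu g=P_\nu-(P_\nu-g)^c .
\]
The function $P_\nu-g$ is at bounded distance from $(M-m)k^+$, and hence so is its hull. By Lemma~\ref{lem:hull}(iii), $A^\nu g\in\sC_m$. By definition, $A^\nu g$ is the least function $h\ge g$ such that $P_\nu-h$ is convex. In particular $A^\nu$ preserves order. Moreover
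\begin{equation}\label{eq:Acont}
\|A^\nu g-A^{\nu'}g'\|\le2\|P_\nu-P_{\nu'}\|+\|g-g'\|.
\end{equation}
If $\eta$ has a shadow in $\nu$, then by \cite[Theorem 1]{BHN} the potential of the shadow is $A^\nu P_\eta$. We shall also apply $A^\nu$ when there is no shadow.

Suppose that $g,g'\in\sC$ have total mass at most $M$. Write $(P_\nu-g)^c=P_{\nu'}+c$. Lemma~\ref{lem:hull}(ii) gives $(P_\nu-g-g')^c=(P_{\nu'}-g')^c+c$, that is,
\begin{equation}\label{eq:assoc1}
A^\nu(g+g')=A^\nu g+A^{\nu'}g'.
\end{equation}
This is the associativity of the shadow \cite{BJ16,BHN}.

\section{The obstructed shadow and shadow martingales}\label{sec:shadow}

\subsection{The obstructed shadow}

Let $\rho$ be a flow of mass $M>0$ and let $g\in\sC_m$ with $m\le M$. For $s<t$, a \emph{chain} from $s$ to $t$ is a finite sequence $s<t_1<\dots<t_n=t$. Chains are directed by inclusion. Define $\sS^\rho_{s,s}g=g$ and
\begin{equation}\label{eq:S}
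\sS^\rho_{s,t}g=\sup_{\text{chains}}A^{\rho_{t_n}}\cdots A^{\rho_{t_1}}g .
\end{equation}
This is the obstructed shadow of \cite{NST,BHJ}, written for potentials and extended to all of $\sC_m$. Call a family of real functions $(h_t)_{t\ge s}$ \emph{$\rho$-admissible} if it is non-decreasing in $t$ and $P_{\rho_t}-h_t$ is convex for each $t>s$. The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:least}
The net in \eqref{eq:S} increases and converges uniformly, and $\sS^\rho_{s,t}g\in\sC_m$. The family $(\sS^\rho_{s,t}g)_{t\ge s}$ is the least $\rho$-admissible family $(h_t)_{t\ge s}$ with $h_s\ge g$.
\end{lem}

\begin{lem}\label{lem:rules}
The following hold whenever the terms are defined.
\begin{enumerate}
\item[(i)] $\sS^\rho_{s,t}$ preserves order and commutes with the addition of constants. Hence it is a contraction for $\|\cdot\|$.
\item[(ii)] $\sS^\rho_{s,t}=\sS^\rho_{r,t}\sS^\rho_{s,r}$ for $s\le r\le t$.
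\item[(iii)] $\sS^{N\rho}_{s,t}(Ng)=N\sS^\rho_{s,t}g$ for $N>0$. If $\rho\le\rho'$, then $\sS^{\rho'}_{s,t}g\le\sS^\rho_{s,t}g$.
\item[(iv)] $\sS^{\rho+\rho'}_{s,t}(g+g')\le\sS^\rho_{s,t}g+\sS^{\rho'}_{s,t}g'$.
\end{enumerate}
\end{lem}

When the target is held fixed, the inequality in (iv) is reversed.

\begin{lem}\label{lem:super}
Let $g,g'\in\sC$ have total mass at most $M$. Then $h_t=\sS^\rho_{s,t}(g+g')-\sS^\rho_{s,t}g$ is convex, and non-decreasing in $t\ge s$. Moreover
\[
\sS^\rho_{s,t}(g+g')\ge\sS^\rho_{s,t}g+\sS^\rho_{s,t}g'.
\]
\end{lem}

\begin{proof}
Along a chain from $s$ to $t$ put $g'_0=g'$ and
\[
g'_i=A^{\rho_{t_i}}\cdots A^{\rho_{t_1}}(g+g')-A^{\rho_{t_i}}\cdots A^{\rho_{t_1}}g.
\]
By \eqref{eq:assoc1} and induction, $g_i'=A^{\nu_i}g'_{i-1}$ for some $\nu_i\in\sM$. So each $g'_i$ is convex and $g'_i\ge g'_{i-1}$. Taking the limit over chains which contain a given $r\in(s,t]$, we find that $h_t$ is convex and $h_t\ge h_r\ge g'$. Also $P_{\rho_t}-h_t=\{P_{\rho_t}-\sS^\rho_{s,t}(g+g')\}+\sS^\rho_{s,t}g$ is convex for $t>s$. Thus $(h_t)$ is $\rho$-admissible, and Lemma~\ref{lem:least} gives $h_t\ge\sS^\rho_{s,t}g'$.
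\end{proof}

\subsection{Lifts and shadow martingales}

From now on $\mu=(\mu_t)_{t\in\T}$ is a flow of mass one. A \emph{lift} is a probability measure $\hat\mu(du,dx)=du\,\hat\mu_u(dx)$ on $(0,1)\times\R$ with second marginal $\mu_0$. The \emph{quantile lift} is $\hat\mu_u=\delta_{G(u)}$, with $G$ a quantile function of $\mu_0$. Fix any lift, and put $\eta^u_0=\int_0^u\hat\mu_w\,dw$ for $u\in[0,1]$.

The family $(P_{\mu_t})$ is $\mu$-admissible, so $0\le\sS^\mu_{0,t}P_{\eta_0^u}\le P_{\mu_t}$. The middle term therefore vanishes at $-\infty$, and there is a measure $\eta^u_t\le\mu_t$ of mass $u$ with
\[
P_{\eta^u_t}=\sS^\mu_{0,t}P_{\eta^u_0}.
\]
We call $\rho^u_t=\mu_t-\eta^u_t$ the \emph{residual}, and write $\sE^u_t=P_{\rho^u_t}$.

\begin{lem}\label{lem:residual}
For $u\in[0,1)$, both $\eta^u$ and $\rho^u$ are flows. If $s\le t$ and $g\in\sC$ has mass at most $1-u$, then
\begin{equation}\label{eq:assoc}
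\sS^\mu_{s,t}(P_{\eta^u_s}+g)=P_{\eta^u_t}+\sS^{\rho^u}_{s,t}g .
\end{equation}
Moreover $\eta^u\le\eta^v$ for $u\le v$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:least} and \ref{lem:rules}(ii), $\eta^u$ is a flow and $P_{\eta^u_t}=\sS^\mu_{s,t}P_{\eta^u_s}$. The family $(P_{\mu_t}-\sE^u_s)_{t\ge s}$ is $\mu$-admissible and starts from $P_{\eta^u_s}$. Hence $P_{\eta^u_t}\le P_{\mu_t}-\sE^u_s$, which says that $\sE^u_s\le\sE^u_t$.

The right side of \eqref{eq:assoc} is $\mu$-admissible, and so dominates the left side. Conversely, $h_t=\sS^\mu_{s,t}(P_{\eta^u_s}+g)-P_{\eta^u_t}$ is non-decreasing in $t$ by Lemma~\ref{lem:super}, and $\sE^u_t-h_t=P_{\mu_t}-\sS^\mu_{s,t}(P_{\eta^u_s}+g)$ is convex for $t>s$. So $h_t\ge\sS^{\rho^u}_{s,t}g$. Finally, \eqref{eq:assoc} with $s=0$ and $g=P_{\eta_0^v}-P_{\eta_0^u}$ shows that $P_{\eta^v_t}-P_{\eta^u_t}$ is convex.
\end{proof}

By Lemma~\ref{lem:least}, $\eta^u$ is the least flow, in convex-decreasing order, among those which start from $\eta^u_0$ and lie below $\mu$. If $\mu$ is a peacock, then the means of $\eta^u_t$ and $\rho^u_t$ are non-increasing in $t$ and have a constant sum, so both are constant. In that case $\eta^u_t$ is the obstructed shadow of $\eta^u_0$ in the sense of \cite{NST,BHJ}.

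\begin{defn}\label{def:shadowmg}
A \emph{lifted supermartingale} is a pair $(U,X)$ such that $(U,X_0)$ has law $\hat\mu$ and $X=(X_t)_{t\in\T}$ is a supermartingale for the filtration $\sF_t=\sigma(U,X_s:s\le t)$. It is a \emph{shadow supermartingale} if
\begin{equation}\label{eq:shadowprop}
\sL(X_t;U\le u)=\eta^u_t\qquad\text{for all }t\in\T,\ u\in[0,1].
\end{equation}
\end{defn}

Taking $u=1$ in \eqref{eq:shadowprop} gives $X_t\sim\mu_t$. If $\mu$ is a peacock, then $X$ has constant mean and we speak of a \emph{shadow martingale}. Laws of processes are always taken on the product $\sigma$-field. In the language of \cite{BHJ}, $(\eta^u_0)_u$ is a parametrization of $\mu_0$ and $(\sL(X;U\le u))_u$ is a martingale parametrization. We quote their result for comparison only.

\begin{thm}[Br\"uckerhoff et al.\ {\cite[Theorem 1.5 and Remark 1.7]{BHJ}}]\label{thm:BHJ}
Let $(\mu_t)_{t\ge0}$ be a peacock. For every lift there is a shadow martingale. Its law is unique if $u\mapsto\int f\,d\eta^u_0$ is convex for every increasing convex function $f$.
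\end{thm}

The condition, and its mirror image for decreasing $f$, are restrictive. If $X_0$ is a function of $U$, then the choice $f(x)=\pm x$ shows that this function must be monotone.

\section{The geometric construction}\label{sec:construction}

Let $\rho$ be a flow of positive mass. For $g\in\sC$ the function $\sS^{N\rho}_{s,t}g$ is defined for all large $N$, decreases in $N$, and is at least $g$. By Lemmas~\ref{lem:dini} and \ref{lem:rules}(iii), the limit
\begin{equation}\label{eq:K}
K^\rho_{s,t}g=\lim_{N\uparrow\infty}\sS^{N\rho}_{s,t}g=\lim_{\epsilon\downarrow0}\frac1\epsilon\,\sS^\rho_{s,t}(\epsilon g)
\end{equation}
exists uniformly, lies in $\sC$, has the same mass as $g$, and is at least $g$.

\begin{prop}\label{prop:K}
The operator $K^\rho_{s,t}$ is additive and positively homogeneous on $\sC$, fixes constants, and is a contraction. For $s\le r\le t$ we have $K^\rho_{s,t}=K^\rho_{r,t}K^\rho_{s,r}$. If $\rho\le\rho'$, then $K^{\rho'}_{s,t}g\le K^\rho_{s,t}g$.
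\end{prop}

\begin{proof}
By Lemmas~\ref{lem:rules}(iv) and \ref{lem:super}, for large $N$,
\[
\sS^{2N\rho}_{s,t}(g+g')\le\sS^{N\rho}_{s,t}g+\sS^{N\rho}_{s,t}g'\le\sS^{N\rho}_{s,t}(g+g').
\]
The outer terms have the same limit, which proves additivity. Next, by Lemma~\ref{lem:rules}(i) and (ii),
\[
\big\|\sS^{N\rho}_{s,t}g-\sS^{N\rho}_{r,t}K^\rho_{s,r}g\big\|\le\big\|\sS^{N\rho}_{s,r}g-K^\rho_{s,r}g\big\|\to0,
\]
which proves the composition rule. The other claims follow from Lemma~\ref{lem:rules}(i) and (iii).
\end{proof}

Since $K^\rho_{s,t}P_{\delta_x}\in\sC_1$ is non-negative, there are a probability measure $\kappa^\rho_{s,t}(x,\cdot)\in\sM$ and a number $c^\rho_{s,t}(x)\ge0$ such that
\begin{equation}\label{eq:q}
q^\rho_{s,t}(x,k):=\big(K^\rho_{s,t}P_{\delta_x}\big)(k)=c^\rho_{s,t}(x)+\int(k-y)^+\kappa^\rho_{s,t}(x,dy).
\end{equation}
The constant $c^\rho_{s,t}(x)$ lets us define the kernel at every $x$. It will vanish at the points which our process visits. As $\|P_{\delta_x}-P_{\delta_{x'}}\|=|x-x'|$, both $q^\rho_{s,t}(\cdot,k)$ and $c^\rho_{s,t}$ are $1$-Lipschitz. The distribution function of $\kappa^\rho_{s,t}(x,\cdot)$ is the right derivative of $q^\rho_{s,t}(x,\cdot)$, so $\kappa^\rho_{s,t}$ is a Borel kernel.

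\begin{thm}\label{thm:kernels}
For $\theta\in\sM$,
\begin{equation}\label{eq:linear}
K^\rho_{s,t}P_\theta=\int q^\rho_{s,t}(x,\cdot)\,\theta(dx).
\end{equation}
For $s\le r\le t$ and every $x\in\R$,
\begin{equation}\label{eq:CK}
\kappa^\rho_{s,t}(x,\cdot)=\int\kappa^\rho_{s,r}(x,dy)\,\kappa^\rho_{r,t}(y,\cdot),\qquad
c^\rho_{s,t}(x)=c^\rho_{s,r}(x)+\int\kappa^\rho_{s,r}(x,dy)\,c^\rho_{r,t}(y).
\end{equation}
\end{thm}

\begin{proof}
If $\theta$ has finite support, \eqref{eq:linear} follows from Proposition~\ref{prop:K}. In general, let $\theta_n$ be the image of $\theta$ under a simple function $\iota_n$, where $\delta_n=\int|\iota_n(x)-x|\,\theta(dx)\to0$. Replacing $\theta$ by $\theta_n$ changes each side of \eqref{eq:linear} by at most $\delta_n$, so \eqref{eq:linear} holds for $\theta$. Now apply $K^\rho_{r,t}$ to $q^\rho_{s,r}(x,\cdot)$. By \eqref{eq:q} and \eqref{eq:linear},
\[
q^\rho_{s,t}(x,k)=c^\rho_{s,r}(x)+\int\kappa^\rho_{s,r}(x,dy)\,q^\rho_{r,t}(y,k).
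\]
Comparing second derivatives in $k$, and limits as $k\to-\infty$, gives \eqref{eq:CK}.
\end{proof}

We apply this to the residuals. For $u\in(0,1)$ write $K^u,q^u,\kappa^u,c^u$ for the objects built from $\rho^u$. By induction along a chain, the operator in \eqref{eq:H} satisfies $\sH_{s,t}(P_{\mu_s}-g)=P_{\mu_t}-\sS^\mu_{s,t}g$. Hence $\sE^u_t=\sH_{0,t}(P_{\mu_0}-P_{\eta^u_0})$, and \eqref{eq:assoc} and \eqref{eq:K} give
\begin{equation}\label{eq:qH}
q^u_{s,t}(x,\cdot)=\lim_{\epsilon\downarrow0}\frac1\epsilon\Big\{\sE^u_t-\sH_{s,t}\big(\sE^u_s-\epsilon P_{\delta_x}\big)\Big\}.
\end{equation}

\begin{lem}\label{lem:monotone}
Fix $s\le t$ and $k$. The function $(u,x)\mapsto q^u_{s,t}(x,k)$ is Borel and non-decreasing in $u$. For all but countably many $u$, we have $\lim_{w\uparrow u}q^w_{s,t}(x,k)=q^u_{s,t}(x,k)$ for every $x$.
\end{lem}

\begin{proof}
The residual $\rho^u$ decreases in $u$, so monotonicity follows from Proposition~\ref{prop:K}. A function which is monotone in $u$ and continuous in $x$ is jointly Borel. For each rational $x$ there are only countably many discontinuities in $u$, and the Lipschitz property in $x$ completes the proof.
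\end{proof}

It follows that $\kappa^u_{s,t}(x,\cdot)$ is Borel in $(u,x)$. By \eqref{eq:CK} and Kolmogorov's extension theorem, the next definition specifies a law on $(0,1)\times\R^\T$.

\begin{defn}\label{def:candidate}
The \emph{candidate process} $(U,X)$ is obtained by drawing $(U,X_0)$ from $\hat\mu$ and then, given $U=u$, letting $X$ be the Markov process with transition kernels $\kappa^u_{s,t}$.
\end{defn}

\section{The candidate process is the shadow martingale}\label{sec:main}

We first show that the kernels integrate to the shadows.

\begin{prop}\label{prop:integral}
For $t\in\T$, $u\in[0,1]$ and $k\in\R$,
\begin{equation}\label{eq:integral}
P_{\eta^u_t}(k)=\int_0^u\!\!\int q^w_{0,t}(x,k)\,\hat\mu_w(dx)\,dw .
\end{equation}
\end{prop}

\begin{proof}
Let $(u_i,v_i)$ be finitely many disjoint intervals. By Lemma~\ref{lem:residual}, $\sum_i(\eta^{v_i}_t-\eta^{u_i}_t)$ is a measure below $\mu_t$ of mass $\sum_i(v_i-u_i)$. Since $(k-\cdot)^+$ is $\mu_t$-integrable, it follows that $u\mapsto P_{\eta^u_t}(k)$ is absolutely continuous. It vanishes at $u=0$, so it is enough to compute its right derivative almost everywhere.

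The map $w\mapsto P_{\hat\mu_w}-P_{\delta_0}$ takes values in the separable space $C([-\infty,\infty])$, and its norm is at most the integrable function $w\mapsto\int|x|\,\hat\mu_w(dx)$. By the Lebesgue differentiation theorem for Bochner integrals, for almost every $u$,
\[
g_{u,v}:=\frac{P_{\eta^v_0}-P_{\eta^u_0}}{v-u}\longrightarrow P_{\hat\mu_u}\quad\text{uniformly, as }v\downarrow u .
\]
Fix such a $u$. By \eqref{eq:assoc} and Lemma~\ref{lem:rules}(iii),
\[
\frac{P_{\eta^v_t}-P_{\eta^u_t}}{v-u}=\sS^{\rho^u/(v-u)}_{0,t}\,g_{u,v}.
\]
By Lemma~\ref{lem:rules}(i), the right side is within $\|g_{u,v}-P_{\hat\mu_u}\|$ of $\sS^{\rho^u/(v-u)}_{0,t}P_{\hat\mu_u}$. It therefore converges to $K^u_{0,t}P_{\hat\mu_u}$, and we conclude by \eqref{eq:linear}.
\end{proof}

The next lemma says that a process which stays within the residuals spreads at least as fast as the candidate.

\begin{lem}\label{lem:lower}
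Let $(U,X)$ be a lifted supermartingale. Suppose there is a constant $N$ such that $\sL(X_t;U>u)\le N\rho^u_t$ for all $t$ and $u$. Then for $s\le t$ and $k\in\R$,
\begin{equation}\label{eq:lower}
\E\big[(k-X_t)^+\,\big|\,\sF_s\big]\ge q^U_{s,t}(X_s,k)\quad\text{almost surely.}
\end{equation}
\end{lem}

\begin{proof}
Fix $u\in(0,1)$ and an event $\Gamma\in\sF_s$ contained in $\{U>u\}$. For $r\ge s$ let $\theta_r=\sL(X_r;\Gamma)$. Then $\theta_r\le N\rho^u_r$. Since $(k-\cdot)^+$ is convex and non-increasing, $P_{\theta_r}$ is non-decreasing in $r$. So $(P_{\theta_r})_{r\ge s}$ is $N\rho^u$-admissible. By Lemma~\ref{lem:least}, \eqref{eq:K} and \eqref{eq:linear},
\[
\E[(k-X_t)^+;\Gamma]=P_{\theta_t}(k)\ge\sS^{N\rho^u}_{s,t}P_{\theta_s}(k)\ge K^u_{s,t}P_{\theta_s}(k)=\E[q^u_{s,t}(X_s,k);\Gamma].
\]
Thus, almost surely, $\E[(k-X_t)^+|\sF_s]\ge q^u_{s,t}(X_s,k)$ for all rational $u\in(0,U)$. Let $u\uparrow U$. Since the law of $U$ has no atoms, Lemma~\ref{lem:monotone} gives \eqref{eq:lower}.
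\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\T$ be a totally ordered set with a least element, let $(\mu_t)_{t\in\T}$ be probability measures with finite first moments which increase in convex-decreasing order, and let $\hat\mu$ be any lift of $\mu_0$. Let $\Prob$ be the law of the candidate process.
\begin{enumerate}
\item[(i)] The candidate process is a shadow supermartingale, and its transitions are given by \eqref{eq:formula}. If $\mu$ is a peacock, it is a shadow martingale.
\item[(ii)] Every shadow supermartingale with lift $\hat\mu$ has law $\Prob$.
\item[(iii)] $\Prob$ is an extreme point of the set of laws of all lifted supermartingales with lift $\hat\mu$, whatever their later marginals.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Equation \eqref{eq:integral} says that $\E[q^U_{0,t}(X_0,k);U\le u]=P_{\eta^u_t}(k)$. Take $u=1$ and let $k\to-\infty$. Since $q^U_{0,t}\ge c^U_{0,t}\ge0$, we get $c^U_{0,t}(X_0)=0$ almost surely. By \eqref{eq:q}, the same equation now reads $\E[(k-X_t)^+;U\le u]=P_{\eta^u_t}(k)$, which is \eqref{eq:shadowprop}.

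By \eqref{eq:CK} we also have $c^U_{s,t}(X_s)=0$ almost surely, for $s\le t$. Therefore
\begin{equation}\label{eq:equal}
\E[(k-X_t)^+|\sF_s]=q^U_{s,t}(X_s,k)\ge(k-X_s)^+ .
\end{equation}
Together with \eqref{eq:qH} this gives \eqref{eq:formula}. Subtracting $k$ and letting $k\to\infty$ gives $\E[X_t|\sF_s]\le X_s$. A supermartingale with constant mean is a martingale.

(ii) and (iii). Suppose that a lifted supermartingale satisfies the hypothesis of Lemma~\ref{lem:lower}, and that
\begin{equation}\label{eq:nogap}
\E\big[(k-X_t)^+-q^U_{s,t}(X_s,k)\big]=0\qquad\text{for all }s\le t,\ k\in\R.
\end{equation}
Then, almost surely, there is equality in \eqref{eq:lower} for all rational $k$. By continuity and differentiation in $k$, the conditional law of $X_t$ given $\sF_s$ is $\kappa^U_{s,t}(X_s,\cdot)$. As $(U,X_0)$ has law $\hat\mu$, the process has law $\Prob$.

A shadow supermartingale satisfies the hypothesis of Lemma~\ref{lem:lower} with $N=1$. The expectation in \eqref{eq:nogap} depends only on the laws of $(U,X_s)$ and $(U,X_t)$. These laws are fixed by \eqref{eq:shadowprop}, so by \eqref{eq:equal} the expectation is zero. This proves (ii).

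Suppose that $\Prob=\frac12(\Prob'+\Prob'')$, where $\Prob'$ and $\Prob''$ are laws of lifted supermartingales. Both satisfy the hypothesis of Lemma~\ref{lem:lower} with $N=2$. So the expectation in \eqref{eq:nogap} is non-negative under each of them, while its average is zero by \eqref{eq:equal}. Hence \eqref{eq:nogap} holds under both, and $\Prob'=\Prob''=\Prob$.
\end{proof}

For one period, a martingale with a fixed starting point is extremal exactly when it takes at most two values. So (iii) is the general form of the two-point property of the left-curtain coupling. Under the condition in Theorem~\ref{thm:BHJ}, the conditional Markov property and extremality among martingales were proved in \cite{BHJ}. The process $X$ on its own need not be Markov, see \cite{NST}.

Uniqueness also yields a variational characterisation, which extends \cite[Theorem 1.1(1)]{BJ21}. Let $\varphi$ be the standard normal density and put $\psi(y)=\int(k-y)^+\varphi(k)\,dk$, so that $\psi$ is Lipschitz and $\psi''=\varphi$.

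\begin{cor}
Among lifted supermartingales with lift $\hat\mu$ and marginals $(\mu_t)$, the candidate process minimises $\E[(1-U)\psi(X_t)]$ for every $t$. No other law does so for all $t$ at once.
\end{cor}

\begin{proof}
For a competitor let $\theta^u_t=\sL(X_t;U\le u)$. Then $\theta^u$ is a flow below $\mu$ which starts from $\eta^u_0$, so $P_{\theta^u_t}\ge P_{\eta^u_t}$. Also
\[
\E[(1-U)\psi(X_t)]=\int_0^1\!\!\int P_{\theta^u_t}(k)\varphi(k)\,dk\,du .
\]
Both potentials are continuous in $(u,k)$. So the minimum is attained for all $t$ if and only if \eqref{eq:shadowprop} holds.
\end{proof}

\section{Lower and upper functions}\label{sec:functions}

When two times are adjacent, the limit in \eqref{eq:qH} can be evaluated. For $x\in\R$ put
\[
R^u_t(x)=\sup\{y\le x:y\in\supp\rho^u_t\},\qquad S^u_t(x)=\inf\{z\ge x:z\in\supp\rho^u_t\}.
\]
Thus $(R^u_t(x),S^u_t(x))$ is the largest open interval around $x$ on which $\sE^u_t$ is affine, and both points equal $x$ if there is no such interval.

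\begin{prop}\label{prop:twopoint}
Suppose that $s<t$ and that no element of $\T$ lies between them. Write $R=R^u_t(x)$ and $S=S^u_t(x)$. If both are finite, then $\kappa^u_{s,t}(x,\cdot)=\chi_{R,x,S}$. If only one is finite, then $\kappa^u_{s,t}(x,\cdot)$ is the unit mass at that one.
\end{prop}

\begin{proof}
Let $\nu=\rho^u_t$, $g=P_{\delta_x}$ and $h_N=A^{N\nu}g$, so that $h_N$ decreases to $h=q^u_{s,t}(x,\cdot)$. By Lemma~\ref{lem:hull}(i), $NP_\nu-h_N$ is locally affine on the open set $\{h_N>g\}$. So $h_N''=N\nu$ there. Since $h_N''$ has mass one, $\nu(\{h>g\})\le\nu(\{h_N>g\})\le1/N$. Hence the open set $\{h>g\}$ is $\nu$-null, and $h=g$ on $\supp\nu$.

Also $h_N''\le N\nu$, so $h_N$, and therefore $h$, is affine on each component of $\R\setminus\supp\nu$. As $h\in\sC_1$, its slope is $0$ on a component unbounded to the left and $1$ on a component unbounded to the right. These facts determine $h$, and $h''$ is the stated measure.
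\end{proof}

In the martingale case $\kappa^U_{s,t}(X_s,\cdot)$ has mean $X_s$, so $R^U_t(X_s)$ and $S^U_t(X_s)$ are almost surely finite. The kernel is then Kellerer's dilation \cite{Kel73} onto $\supp\rho^U_t$, as found for one period in \cite{BJ21}. For $\T=\{0,1,2,\dots\}$ and any lift, the whole construction reduces to the recursion
\[
\sE^u_{n+1}=\big(\sE^u_n+P_{\mu_{n+1}}-P_{\mu_n}\big)^c,\qquad X_{n+1}\in\{R^U_{n+1}(X_n),\,S^U_{n+1}(X_n)\}.
\]

Now take $\T=\{0,1\}$, $\mu_0\le_{cx}\mu_1$ and the quantile lift, so that the shadow martingale is the lifted left-curtain coupling. Write $R(u)=R^u_1(G(u))$ and $S(u)=S^u_1(G(u))$. The supports of the residuals decrease in $u$. So for $u<v$ we have $S(u)\le S(v)$ and $R(v)\notin(R(u),S(u))$, which is left-monotonicity.

Hobson and Norgilas \cite{HN} work with $D_u=P_{\mu_1}-P_{\eta^u_0}$, whose hull is $\sE^u_1$. If $D_u$ touches its hull at $G(u)$, they leave the mass in place. Otherwise they send it to the nearest contact point on the right, and to the leftmost contact point on the same supporting line. The next result shows that any other choice would do as well.

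\begin{cor}\label{cor:HN}
For almost every $u$ the following holds. If $y\le G(u)\le z$ are real numbers such that $D_u=D_u^c$ at $y$ and $z$, and $D^c_u$ is affine on $[y,z]$, then $\kappa^u_{0,1}(G(u),\cdot)=\chi_{y,G(u),z}$.
\end{cor}

\begin{proof}
Write $\kappa^u$ for $\kappa^u_{0,1}(G(u),\cdot)$. By Theorem~\ref{thm:main}, $\eta^v_1=\int_0^v\kappa^w\,dw$, and $\kappa^u$ has mean $G(u)$ for almost every $u$. Apply the Lebesgue differentiation theorem as in Proposition~\ref{prop:integral}. For almost every $u$ and all $k$, the functions $v\mapsto D_v(k)$ and $v\mapsto D^c_v(k)$ have two-sided derivatives $-P_{\delta_{G(u)}}(k)$ and $-P_{\kappa^u}(k)$ at $u$.

Fix such a $u$, and $k\in[y,z]$. The function $v\mapsto\int D_v\,d\chi_{y,k,z}-D^c_v(k)$ is non-negative and vanishes at $u$. So its derivative vanishes at $u$, and
\[
P_{\kappa^u}(k)=\int P_{\delta_{G(u)}}\,d\chi_{y,k,z}=P_{\chi_{y,G(u),z}}(k).
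\]
At $k=y$ and $k=z$ this shows that $\kappa^u$ is concentrated on $[y,z]$. The two potentials therefore agree everywhere.
\end{proof}

\section{A Brownian construction}\label{sec:BM}

In this section $\mu$ is a peacock. Let $B=(B_a)_{a\ge0}$ be a Brownian motion in a filtration $(\sG_a)$ satisfying the usual conditions, and let $U$ be $\sG_0$-measurable with $(U,B_0)\sim\hat\mu$. Call a finite stopping time $\tau$ \emph{uniformly integrable} if $(B_{a\wedge\tau})_{a\ge0}$ is.

For a finite set $\Pi=\{0=t_0<\dots<t_n\}\subseteq\T$, let $\rho^{u,\Pi}_t$ be the residuals of the peacock $(\mu_t)_{t\in\Pi}$. They are computed by taking $n$ convex hulls. By Lemma~\ref{lem:least},
\begin{equation}\label{eq:resconv}
\big\|P_{\rho^{u,\Pi}_t}-\sE^u_t\big\|\to0\quad\text{along the net of finite sets }\Pi\ni t .
\end{equation}
Define $\tau^\Pi_0=0$ and
\begin{equation}\label{eq:hit}
\tau^\Pi_{t_i}=\inf\big\{a\ge\tau^\Pi_{t_{i-1}}:B_a\in\supp\rho^{U,\Pi}_{t_i}\big\}.
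\end{equation}
These are stopping times, since the distance from $x$ to $\supp\rho^{u,\Pi}_{t_i}$ is monotone in $u$ and continuous in $x$. By Proposition~\ref{prop:twopoint}, the strong Markov property and induction, each step is the exit from a bounded interval, and $(U,(B_{\tau^\Pi_t})_{t\in\Pi})$ is the shadow martingale of $(\mu_t)_{t\in\Pi}$. Since each step is an exit from a bounded interval and $\mu_t$ has a first moment, $B_{a\wedge\tau^\Pi_t}=\E[B_{\tau^\Pi_t}|\sG_a]$. So $\tau^\Pi_t$ is uniformly integrable.

\begin{thm}\label{thm:BM}
For each $t\in\T$, the net $(\tau^\Pi_t)$ converges in probability to a uniformly integrable stopping time $\tau_t$. We have $\tau_s\le\tau_t$ almost surely for $s\le t$, and $(U,(B_{\tau_t})_{t\in\T})$ is the shadow martingale.

If $(\tau'_t)$ is any non-decreasing family of uniformly integrable stopping times with $\tau_0'=0$ and $\sL(B_{\tau'_t};U\le u)=\eta^u_t$ for all $t$ and $u$, then $\tau'_t=\tau_t$ almost surely for each $t$.
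\end{thm}

\begin{proof}
We compare two stopping times with their minimum, following an idea of Loynes \cite{Loynes}. Fix $t>0$. For finite sets $\Pi,\Pi'$ and $s\in\Pi\cap\Pi'$, put $\sigma_s=\tau^\Pi_s\wedge\tau^{\Pi'}_s$. Limits are taken as both $\Pi$ and $\Pi'$ increase.

\textit{Step 1:} We show that for each $k$,
\begin{equation}\label{eq:liminf}
\liminf\E(k-B_{\sigma_t})^+\ge P_{\mu_t}(k).
\end{equation}
Fix $0<u<v\le1$ and let $\theta_s=\sL(B_{\sigma_s};u<U\le v)$. Then $\theta_0=\eta^v_0-\eta^u_0$, and $P_{\theta_s}$ is non-decreasing in $s$ by optional sampling. Since $\sigma_s$ equals $\tau_s^\Pi$ or $\tau_s^{\Pi'}$, we have $\theta_s\le\nu_s:=\rho^{u,\Pi}_s+\rho^{u,\Pi'}_s$. Hence, for any chain $0<s_1<\dots<s_l=t$ contained in $\Pi\cap\Pi'$,
\[
P_{\theta_t}\ge A^{\nu_{s_l}}\cdots A^{\nu_{s_1}}P_{\theta_0}.
\]
Keep the chain fixed. By \eqref{eq:Acont} and \eqref{eq:resconv}, the right side converges to the same expression with $2\rho^u_{s_i}$ in place of $\nu_{s_i}$. Taking the supremum over chains,
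\[
\liminf P_{\theta_t}(k)\ge\sS^{2\rho^u}_{0,t}P_{\theta_0}(k)\ge K^u_{0,t}P_{\theta_0}(k)=\E\big[q^u_{0,t}(B_0,k);u<U\le v\big].
\]
Sum this over the intervals $(u,v]=(j2^{-n},(j+1)2^{-n}]$ with $1\le j<2^n$, and let $n\to\infty$. By Lemma~\ref{lem:monotone} and monotone convergence, the sum on the right tends to $\E[q^U_{0,t}(B_0,k)]$. This equals $P_{\mu_t}(k)$ by \eqref{eq:integral}, and \eqref{eq:liminf} follows.

\textit{Step 2:} We show that the net converges. The function $\Delta(k)=P_{\mu_t}(k)-\E(k-B_{\sigma_t})^+$ is $1$-Lipschitz and lies between $0$ and the bounded function $P_{\mu_t}-P_{\mu_0}$. By Step 1 it tends to zero locally uniformly, so $\int\Delta\varphi\,dk\to0$.

Let $I(a)=\int_0^a\varphi(B_b)\,db$. By It\^o's formula, $\E I(\tau)=2\,\E[\psi(B_\tau)-\psi(B_0)]$ for uniformly integrable $\tau$. Therefore
\[
\E\big|I(\tau^\Pi_t)-I(\tau^{\Pi'}_t)\big|=\E\big[I(\tau^\Pi_t)+I(\tau^{\Pi'}_t)-2I(\sigma_t)\big]=4\int\Delta(k)\varphi(k)\,dk\to0 .
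\]
So $I(\tau^\Pi_t)$ converges in $L^1$. By recurrence, $I$ is almost surely a homeomorphism of $[0,\infty)$. Hence $\tau^\Pi_t$ converges in probability to a finite limit $\tau_t$. This limit is a stopping time, being the almost sure limit of a sequence of stopping times.

\textit{Step 3:} We identify the limit. The variables $B_{\tau^\Pi_t}$ all have law $\mu_t$, so they converge to $B_{\tau_t}$ in $L^1$. Passing to the limit in $B_{a\wedge\tau^\Pi_t}=\E[B_{\tau^\Pi_t}|\sG_a]$ shows that $\tau_t$ is uniformly integrable. The order $\tau^\Pi_s\le\tau^\Pi_t$ also passes to the limit. So $(U,(B_{\tau_t}))$ is a lifted martingale, and it satisfies \eqref{eq:shadowprop} by \eqref{eq:resconv}.

For the last assertion, repeat Steps 1 and 2 with $\tau'_s$ in place of $\tau^{\Pi'}_s$, and $\rho^u_s$ in place of $\rho^{u,\Pi'}_s$. This shows that $\tau^\Pi_t\to\tau'_t$ in probability.
\end{proof}

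In particular, the shadow martingale needs no randomness beyond $U$ and $B$. For the quantile lift, it is the limit of the left-monotone martingales of \cite{NST} with finitely many marginals, in $L^1$ at each fixed time.

\section{Closed barriers do not suffice in continuous time}\label{sec:generic}

It is natural to ask whether the sets $\supp\rho^{u,\Pi}_t$ in \eqref{eq:hit} can be replaced by the supports of the true residuals $\rho^u_t$. This would give a literal extension of the descriptions in \cite{BJ21,HN}. We show that they cannot.

Let $\T=[0,1]$ and fix $\mu_0$. Let $\sX$ be the set of peacocks with initial law $\mu_0$ for which $t\mapsto P_{\mu_t}-P_{\mu_0}$ is continuous into $C_0(\R)$, with the metric $\sup_t\|P_{\mu_t}-P_{\mu'_t}\|$. This identifies $\sX$ with a closed subset of $C([0,1];C_0(\R))$, so $\sX$ is complete.

We use a continuous version of the construction of Chacon and Walsh \cite{CW}. Call $\mu\in\sX$ \emph{elementary} if there are times $0=a_0<\dots<a_n=1$ such that
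\[
P_{\mu_t}=P_{\mu_{a_{j-1}}}\vee\ell_{j,t}\qquad\text{for }t\in[a_{j-1},a_j],
\]
where each $\ell_{j,t}$ is an affine function with slope in $(0,1)$. The following lemma is proved in the appendix.

\begin{lem}\label{lem:elementary}
Elementary peacocks are dense in $\sX$. If $\mu$ is elementary, then $\sS^{N\mu}_{0,t}P_{\mu_0}=P_{\mu_t}$ for all $t$ and all $N\ge1$.
\end{lem}

For $N=2$ this identity is the non self-improvable property of \cite{BHJ}, where it is shown to determine the martingale. We show that it is generic.

\begin{thm}\label{thm:generic}
There is a dense $G_\delta$ subset of $\sX$ on which the following hold.
\begin{enumerate}
\item[(i)] $\supp\mu_t=\R$ for every $t>0$.
\item[(ii)] For the product lift $\hat\mu_u=\mu_0$, we have $\rho^u_t=(1-u)\mu_t$ for all $u$ and $t$.
\item[(iii)] There is exactly one law of a martingale with marginals $(\mu_t)_{t\in[0,1]}$.
\end{enumerate}
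\end{thm}

\begin{proof}
For rationals $y<z$ and an integer $n\ge1$, consider the set of $\mu\in\sX$ such that
\[
P_{\mu_t}(y)+P_{\mu_t}(z)>2P_{\mu_t}\big(\tfrac{y+z}2\big)\qquad\text{for all }t\in[1/n,1].
\]
The inequality says that $\mu_t$ charges $(y,z)$. The set is open, by compactness of $[1/n,1]$. It is dense, since it contains $(1-\epsilon)\mu_t+\epsilon\,\mu_0*\mathcal N(0,t)$ for every $\mu\in\sX$ and $\epsilon\in(0,1)$. On the intersection of these sets, (i) holds.

For rationals $t\in(0,1]$ and $k$, and integers $N,n\ge1$, consider the set of $\mu\in\sX$ such that
\[
\sS^{N\mu}_{0,t}P_{\mu_0}(k)>P_{\mu_t}(k)-1/n .
\]
By \eqref{eq:S} and \eqref{eq:Acont}, the left side is a supremum of continuous functions of $\mu$. So this set is open, and it is dense by Lemma~\ref{lem:elementary}. By Baire's theorem, the intersection of all the sets considered is a dense $G_\delta$.

Let $\mu$ lie in this intersection. Then $K^\mu_{0,t}P_{\mu_0}\ge P_{\mu_t}$ for rational $t$. The same holds for all $t$, since the left side is non-decreasing in $t$ and the right side is continuous. For the product lift and $u\in(0,1)$,
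\[
P_{\eta^u_t}=u\,\sS^{\mu/u}_{0,t}P_{\mu_0}\ge u\,K^\mu_{0,t}P_{\mu_0}\ge uP_{\mu_t}.
\]
The reverse inequality holds because $(uP_{\mu_t})$ is $\mu$-admissible. So $\eta^u_t=u\mu_t$, which is (ii).

Finally, let $X$ be any martingale with marginals $(\mu_t)$, and let $U$ be an independent uniform variable. By (ii), $(U,X)$ is a shadow martingale for the product lift. So (iii) follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:nobarrier}
There is a continuous peacock with $\mu_0=\delta_0$ whose shadow martingale is not constant and has the following property. If $t>0$, and $(F^u_t)_{u\in(0,1)}$ is a measurable family of closed sets with $X_t\in F^U_t$ almost surely, then $F^u_t=\R$ for almost every $u$.
\end{cor}

\begin{proof}
Take $\mu$ as in Theorem~\ref{thm:generic}. The only lift of $\delta_0$ is the product lift. By (ii), the law of $X_t$ given $U$ is $\mu_t$, and by (i) this law has full support.
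\end{proof}

For this peacock, whichever closed sets $F^u_t$ are chosen to carry the process, their iterated hitting times along any chain are almost surely zero. The stopping times $\tau_t$ of Theorem~\ref{thm:BM} are not zero for $t>0$. So in continuous time the kernels \eqref{eq:qH} depend on the residual measures, and not only on their supports.

\appendix
\section{Proofs}

\subsection{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:dini}]
The pointwise limit is convex and lies between two elements of $\sC_m$, so it belongs to $\sC_m$. For $g\in\sC_m$, the values of $g(k)-mk^+$ at $-\infty$ and $+\infty$ are $\inf_kg(k)$ and $\inf_k\{g(k)-mk\}$. Since infima commute, these values also converge to those of the limit. Dini's theorem on $[-\infty,\infty]$ now gives uniform convergence.
\end{proof}

\subsection{The obstructed shadow}

\begin{proof}[Proof of Lemma~\ref{lem:least}]
Each $A^\nu$ preserves order and satisfies $A^\nu g\ge g$. So adding a point to a chain increases the function in \eqref{eq:S}, and $\sS^\rho_{s,t}g$ is non-decreasing in $t$.

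Let $(h_t)$ be admissible with $h_s\ge g$. By the minimality of $A^\nu$ and induction, $h_{t_i}\ge A^{\rho_{t_i}}\cdots A^{\rho_{t_1}}g$ along any chain. Hence $h_t\ge\sS^\rho_{s,t}g$. One such family is $h_t=\frac mMP_{\rho_t}+C$, with $C=\|g-\frac mMP_{\rho_s}\|$.

The functions $P_{\rho_t}-A^{\rho_{t_n}}\cdots A^{\rho_{t_1}}g$ therefore form a decreasing net in $\sC_{M-m}$, bounded below by $(1-\frac mM)P_{\rho_t}-C$. By Lemma~\ref{lem:dini} they converge uniformly to a convex function. So $(\sS^\rho_{s,t}g)_{t\ge s}$ is admissible, and $\sS^\rho_{s,t}g\in\sC_m$ as a uniform limit of elements of $\sC_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
Part (i) and the scaling in (iii) hold for each $A^\nu$, and pass to the supremum. If $\rho\le\rho'$, then every $\rho$-admissible family is $\rho'$-admissible, which gives the rest of (iii). The sum of a $\rho$-admissible and a $\rho'$-admissible family is $(\rho+\rho')$-admissible, which gives (iv).

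For (ii), the family $(\sS^\rho_{s,t}g)_{t\ge r}$ is admissible and starts from $\sS^\rho_{s,r}g$, so it dominates $\sS^\rho_{r,t}\sS^\rho_{s,r}g$. Conversely, the family equal to $\sS^\rho_{s,t}g$ for $s\le t\le r$, and to $\sS^\rho_{r,t}\sS^\rho_{s,r}g$ for $t\ge r$, is admissible and starts from $g$. So it dominates $\sS^\rho_{s,t}g$.
\end{proof}

\subsection{Elementary peacocks}

\begin{proof}[Proof of Lemma~\ref{lem:elementary}]
Let $\mu\in\sX$ and $\epsilon>0$. Choose $0=b_0<\dots<b_l=1$ with $\|P_{\mu_{b_i}}-P_{\mu_{b_{i-1}}}\|\le\epsilon$ for all $i$. The set $\{P_{\mu_{b_i}}\ge P_{\mu_0}+\epsilon\}$ is compact. At each of its points $k$, a supporting line of $P_{\mu_{b_i}}$ has slope in $(0,1)$. Indeed, slope $0$ or $1$ would force $P_{\mu_{b_i}}(k)=0$ or $P_{\mu_{b_i}}(k)=k-\bar\mu_0$, and neither value exceeds $P_{\mu_0}(k)$. By compactness there is a finite set $L_i$ of affine minorants of $P_{\mu_{b_i}}$, with slopes in $(0,1)$, such that $P_{\mu_0}\vee\max L_i\ge P_{\mu_{b_i}}-\epsilon$. We may take $L_i$ to be non-empty.

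Build $\mu'$ as follows, starting from $\mu_0$. During $[b_{i-1},b_i]$, treat the lines of $L_i$ one after another. Translate the current line upwards at constant speed, from a position below $P_{\mu_0}$ to its true position, and take its maximum with the potential reached so far. Then $\mu'$ is an elementary peacock. For $t\in[b_{i-1},b_i]$ we have $P_{\mu_{b_{i-1}}}-\epsilon\le P_{\mu'_t}\le P_{\mu_{b_i}}$. So $\mu'$ is within $2\epsilon$ of $\mu$.

Now let $\mu$ be elementary, and put $h_t=\sS^{N\mu}_{0,t}P_{\mu_0}$. Then $h_t\le P_{\mu_t}$, because $(P_{\mu_t})$ is $N\mu$-admissible. Suppose that there is equality at $a_{j-1}$, and let $t\in(a_{j-1},a_j]$. The set $J=\{\ell_{j,t}>P_{\mu_{a_{j-1}}}\}$ is a bounded open interval, possibly empty. Outside $J$ we have $h_t\ge h_{a_{j-1}}=P_{\mu_{a_{j-1}}}=P_{\mu_t}$. On $J$ the function $P_{\mu_t}$ is affine and $NP_{\mu_t}-h_t$ is convex, so $h_t$ is concave. As $h_t$ is continuous and dominates $P_{\mu_t}$ at the endpoints of $J$, it does so throughout $J$. The result follows by induction on $j$.
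\end{proof}

\end{document}
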